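\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title{Universality of the Farey Tree in Frenkel-Kontorova Models with a Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Frenkel-Kontorova model with a general convex interaction $W$ and a general periodic potential $\lambda V$ having one cusp per period, where the slope of $V$ jumps by $J>0$. At every coupling, each first order transition driven by the tensile force joins two Farey neighbors. If $V''<0$ between the cusps, a bounded range of tension contains only finitely many phases. At weak coupling concavity is not needed. The staircase is finite if every resonant average of $V$ has sharp minima at the cusps only, and infinite if one of these averages is lower elsewhere. In the finite case the phase diagram becomes universal. The denominators of the phases are cut off at $\pi\sqrt{W''/\lambda J}$, the number of phases per unit tension is asymptotic to $3/(\lambda J)$, and the rescaled step widths have an explicit limit law that depends on neither $V$ nor $W$.
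\end{abstract}
\pacs{03.20.+i, 05.45.+b, 64.60.-i}
\maketitle

\section{Introduction}

The Frenkel-Kontorova (FK) model is a chain of particles in a periodic potential, joined by springs and stretched by a tensile force $\sigma$. Its ground states are labeled by the winding number $\omega$, the mean distance between neighbors. For convex springs and a smooth potential, $\omega$ is a continuous function of $\sigma$, typically a devil's staircase~\cite{aubry,mather}; see Ref.~\cite{shixue} for recent work on its completeness. A staircase with finitely many steps, separated by first order transitions, is often called harmless~\cite{villain}.

A downward cusp is known to be able to produce such a staircase. Kao, Lee and Tzeng solved the harmonic chain in a potential made of concave parabolic arcs~\cite{klt,klt2}. They found that the chain splits into ``molecules'' pinned at the cusps, that the phases are the fractions with denominator at most some $q_c$, and that a molecule dissociates into its Farey parents as the potential grows. Their derivation relies on the force being linear. Montealegre found a related Farey structure by computing the stable norm of a flat slit torus~\cite{mont}. For arbitrary continuous metrics on the two-torus, Tran and Yu proved that corners of the stable norm occur only in rational directions~\cite{tranyu}. To our knowledge, the phase diagram of a chain in a general cusped potential has not been described.

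In this letter we treat general potentials and interactions, for which no exact solution is available. We prove that the Farey rule always holds (Theorem 1), and that negative curvature between the cusps makes the staircase finite at every coupling (Theorem 2). Without any concavity, we decide whether the staircase is finite at weak coupling, apart from a borderline case (Theorem 3). We then find the phases, their dissociation energies, their number and their widths to leading order (Theorems 4 and 5). These depend on the potential only through the strength of its cusp. Our tools are effective potentials~\cite{cg}, a version of Aubry's crossing lemma~\cite{aubry} that allows for cusps, and the second variation, used as in converse KAM theory~\cite{mp}.

The energy of a chain $u=(u_n)$, with bonds $b_n=u_{n+1}-u_n$, is
\begin{equation}
H(u)=\sum_n\,[W(b_n)+\lambda V(u_n)],\qquad \lambda>0,
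\end{equation}
with one term per bond. We assume that $W$ is $C^2$, $W''>0$, and $W(b)/|b|\to\infty$ as $|b|\to\infty$. The potential $V$ is continuous, has period 1, is $C^2$ on the closed interval $[0,1]$, and satisfies
\begin{equation}
J\equiv V'(0^+)-V'(0^-)=-\int_0^1V''(t)\,dt>0 .
\end{equation}
Here $V''$ is the ordinary second derivative, with either one-sided value at a cusp. The model of Ref.~\cite{klt} has $W=b^2/2$, $V''=-1$ and $J=1$.

We identify a chain with its graph $\{(n,u_n)\}$, and write $u+v$ for its translate by $v=(q,p)\in\Z^2$. A particle is \emph{pinned} if it sits at a cusp, that is, if $(n,u_n)$ is a lattice point. A chain is \emph{free} if no interior particle is pinned. It is \emph{minimal} if each finite piece minimizes $H$ with fixed ends. At the interior sites of a minimal chain,
\begin{equation}
\lambda V'(u_n^-)\le F_n(u)\equiv W'(b_n)-W'(b_{n-1})\le\lambda V'(u_n^+).\label{force}
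\end{equation}
Convexity of $W$ gives the exchange inequality
\begin{equation}
H(\max(u,u'))+H(\min(u,u'))\le H(u)+H(u'),\label{exch}
\end{equation}
which is strict if $(u_n-u_n')(u_{n+1}-u'_{n+1})<0$ for some $n$.

Put $W_\sigma(b)=W(b)-\sigma b$, and let $g(\sigma)$ be the least enthalpy per particle, obtained with $W_\sigma$ in place of $W$. The function $g$ is concave. The winding numbers at tension $\sigma$ form the interval $\Omega(\sigma)=[\omega_-,\omega_+]$ of those $\omega$ for which $g(\sigma')\le g(\sigma)-\omega(\sigma'-\sigma)$ for all $\sigma'$. The \emph{staircase} $\sigma\mapsto\Omega(\sigma)$ is monotone and covers the real line. A \emph{phase} is a value that it takes on an interval of positive length, the \emph{step} of that phase. A \emph{transition} is a tension at which $\omega_-<\omega_+$.

For each $\sigma$ there is a continuous effective potential $R$, of period 1, such that
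\begin{equation}
e(t,t')\equiv W_\sigma(t'-t)+\lambda V(t)-g(\sigma)+R(t)-R(t')\ge0,\label{eff}
\end{equation}
and for every $t'$ equality holds for some $t$~\cite{cg,cd}. A chain is \emph{calibrated} if $e$ vanishes on all its bonds. Calibrated chains of any length exist, and they are minimal. Their bonds are uniformly bounded when $\sigma$ and $\lambda$ are bounded. They stay calibrated under lattice translations and when spliced at a common point.

A \emph{molecule} of size $v=(q,p)$ is a free calibrated chain from a lattice point $z$ to $z+v$. Let $E(v)$ be the least energy of any chain from $0$ to $v$. Then $E(v)-\sigma p\ge qg(\sigma)$, with equality exactly when the minimizers are calibrated. In particular, the slope $p/q$ of a molecule belongs to $\Omega(\sigma)$.

By Eq.~(\ref{exch}), two calibrated chains cannot change order between adjacent sites. If they meet at an unpinned interior particle, splicing them and applying Eq.~(\ref{force}) shows that they also agree at both neighboring sites. This gives the following \emph{crossing rule}. Let $u,u'$ be calibrated and $u_m<u'_m$. Moving away from $m$ in either direction, the first site where $u\ge u'$ is a point of contact, and it is a lattice point unless it is an end of their common range.

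\medskip\noindent
{\bf Theorem 1.} {\it If a molecule exists at tension $\sigma$, both ends of $\Omega(\sigma)$ are slopes of molecules. At every transition molecules exist, and $\Omega(\sigma)=[p_1/q_1,p_2/q_2]$ with molecular sizes satisfying $p_2q_1-p_1q_2=1$.}
\medskip

To prove this, repeat a molecule of size $v$ periodically. We obtain a calibrated chain $X$ through the origin whose lattice points are $\Z v$. If $v=kv'$ with $v'\in\Z^2$ and $k>1$, then $X+v'$ shares no lattice point with $X$, so it lies strictly on one side of $X$. Iterating gives $X+v\ne X$, which is false. Hence $p$ and $q$ are coprime. If $X'$ is such a chain with a different size $v'$, every translate $X'+z$ crosses $X$, and must do so at a lattice point. Thus $\Z v+\Z v'=\Z^2$ and $\det(v,v')=\pm1$. Different sizes are therefore distinct and nonzero modulo 2, so there are at most three.

Next, for each $N$ some calibrated chain of $N$ bonds has $u_N-u_0\le N\omega_-$. Otherwise, compactness and the superlinear growth of $W$ give $\omega'>\omega_-$ and $\eta>0$ such that
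\[
\sum_{n=0}^{N-1}e(u_n,u_{n+1})\ge\eta\,[N\omega'-(u_N-u_0)]
\]
for all chains. Summing over consecutive blocks gives $g(\sigma-\eta)\ge g(\sigma)+\eta\omega'$, contrary to $\omega_-\in\Omega(\sigma)$. Likewise some calibrated $u'$ has $u'_N-u'_0\ge N\omega_+$. At a transition, choose $N(\omega_+-\omega_-)>3$. At least two of the chains $(u'_n+k)$, $k\in\Z$, start below $u$ and end above it. They meet $u$ at different lattice points, so $u$ contains a molecule.

Finally, suppose that molecules exist, and let $X$ be built from one of least slope $p_1/q_1$. Along a free calibrated chain $u$, the crossing rule prevents $u_n-X_n$ from passing through an integer, so this difference varies by at most 1. Any calibrated chain consists of molecules and at most two free end pieces. Hence $u_N-u_0\ge Np_1/q_1-C$, and the preceding paragraph gives $\omega_-=p_1/q_1$. The same argument applies to $\omega_+$, which proves Theorem 1.

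We shall also need a geometric consequence. Let $X$ be as above and $\det(v,v')=qp'-pq'=1$. The chains $X+jv'$, $j\in\Z$, contain all lattice points, and no two share one. The heights of $X+v'$ above $X$ sum to $qp'-pq'=1$ over a period. By the crossing rule these chains increase strictly with $j$. Therefore \emph{no lattice point lies strictly inside the strip between $X$ and $X+v'$.}

Suppose now that, for all $\sigma$ in a compact interval $I$, free calibrated chains have at most $L$ bonds. Then every $\sigma\in I$ has a molecule, with one of finitely many sizes, and $g$ is the minimum on $I$ of finitely many affine functions $[E(v)-\sigma p]/q$. So $I$ is covered by finitely many steps, and we say that the staircase is \emph{finite} on $I$. Each phase $p/q$ consists of molecules of size $(q,p)$, with $q\le L$, and consecutive phases are Farey neighbors. To bound $L$ we use the second variation
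\begin{equation}
G_u(\varphi)=\sum_n\left[W''(b_n)(\varphi_{n+1}-\varphi_n)^2+\lambda V''(u_n)\varphi_n^2\right].
\end{equation}
It is nonnegative if $u$ is free and minimal and $\varphi$ vanishes at both ends.

\medskip\noindent
{\bf Theorem 2.} {\it If $V''<0$ on $(0,1)$, the staircase is finite on every compact interval, for every $\lambda>0$.}
\medskip

Indeed, on a free calibrated chain of $L$ bonds take $\varphi_n=\sin(\pi n/L)$. If $A$ bounds $W''(b_n)$, then
\begin{equation}
\lambda\sum_n|V''(u_n)|\varphi_n^2\le4A\sin^2\frac{\pi}{2L}\sum_n\varphi_n^2\le\frac{\pi^2A}{2L}.
\end{equation}
For the parabolic model the first inequality is exactly the cutoff of Ref.~\cite{klt}. In general, suppose that $L\to\infty$ along a sequence. Then $V''(u_n)\to0$ uniformly on the middle third of the chain. There $u_n=m_n+w_n$, with $m_n\in\Z$ and $0\ne w_n\to0$. By Eq.~(\ref{force}), $F_n(m)-\lambda V'(0^\pm)\to0$, where $\pm$ is the sign of $w_n$. This difference takes only finitely many values, so it is eventually zero.

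Since $V'(0^+)>0>V'(0^-)$, the integer bonds $m_{n+1}-m_n$ increase where $w_n>0$ and decrease where $w_n<0$. They are bounded, so the runs on which $w_n$ has one sign have bounded length. Subtracting the two force balances gives
\[
a_n(w_{n+1}-w_n)-a_{n-1}(w_n-w_{n-1})=o(1)\,w_n,
\]
with $a_n$ between positive constants. Multiply by $w_n$ and sum over a positive run flanked by negative values. The left side is at most $-c\sum w_n^2$ for a constant $c>0$. This contradiction proves Theorem 2.

We now drop concavity and let $\lambda$ be small. Near a winding number $p/q$~\cite{reduced} the chain feels the resonant average
\begin{equation}
V_q(t)=\frac1q\sum_{j=0}^{q-1}V\!\left(t+\frac jq\right).
\end{equation}
It has period $1/q$, and its slope jumps by $J/q$ on $\Z/q$. We call $q$ \emph{pinning} if, for some $c>0$ and all $t$,
\begin{equation}
V_q(t)-V_q(0)\ge c\,{\rm dist}(t,\Z/q).\label{pin}
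\end{equation}
Because $V_q''$ is a Riemann sum for $-J$, the function $V_q$ is strictly concave between its cusps when $q$ is large. So all but finitely many $q$ are pinning.

\medskip\noindent
{\bf Theorem 3.} {\it Let $I$ be a compact interval of positive length, and $K=(W')^{-1}(I)$.

(a) If every fraction in $K$ has a pinning denominator, then for all small $\lambda$ the staircase is finite on $I$, and its phases have $q\le M\lambda^{-1/2}$ with $M$ independent of $\lambda$.

(b) If $\min V_q<V_q(0)$ for some $p/q$ in the interior of $K$, then for all small $\lambda$ the staircase takes infinitely many values on $I$.}
\medskip

We begin with two estimates, in which $C$ and $c$ denote positive constants independent of $\lambda$. Let $\omega_0=(W')^{-1}(\sigma)$. Since $|g-W_\sigma(\omega_0)|\le C\lambda$ and $g$ is concave, $\Omega(\sigma)$ tends to $\omega_0$ locally uniformly. Any two points can be joined, modulo 1, by $\ell_0=\lceil\lambda^{-1/2}\rceil$ equal bonds within $1/\ell_0$ of $\omega_0$. Summing Eq.~(\ref{eff}) along them gives
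\begin{equation}
\max R-\min R\le C/\ell_0+C\lambda\ell_0=O(\sqrt\lambda).\label{osc}
\end{equation}
On $\ell_0$ consecutive calibrated bonds, the terms $W_\sigma(b_n)-W_\sigma(\omega_0)$ therefore sum to $O(\sqrt\lambda)$. So one of these bonds is within $O(\sqrt\lambda)$ of $\omega_0$. By Eq.~(\ref{force}), $W'(b_n)$ changes by $O(\lambda)$ per site. Hence
\begin{equation}
b_n=\omega_0+O(\sqrt\lambda)\label{bonds}
\end{equation}
on every calibrated chain with at least $\ell_0$ bonds. By periodic repetition, this also holds on every molecule.

For the second estimate, let $\lambda\to0$, and consider chains of $L\to\infty$ bonds that tend uniformly to a number $\omega_*$. Put
\[
a=W''(\omega_*),\qquad\chi=\sqrt{\lambda J/a},
\]
\[
G_0(\varphi)=a\sum_n[(\varphi_{n+1}-\varphi_n)^2-\chi^2\varphi_n^2],\qquad
\|\varphi\|^2=\sum_n[(\varphi_{n+1}-\varphi_n)^2+\chi^2\varphi_n^2].
\]
We say that the chains \emph{average} if for each $\epsilon>0$ there is $\ell=o(\lambda^{-1/2})$, $\ell\le L$, such that eventually the mean of $V''(u_n)$ over any $\ell$ to $2\ell$ consecutive sites is within $\epsilon$ of $-J$. If $\omega_*$ is irrational, this holds with a fixed $\ell$, by uniform distribution. Cutting the chain into such blocks gives
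\[
\lambda\Big|\sum_n[V''(u_n)+J]\varphi_n^2\Big|\le\epsilon\lambda\sum_n\varphi_n^2+C\ell\lambda\sum_n|\varphi_{n+1}^2-\varphi_n^2|\le C(\epsilon+\ell\sqrt\lambda)\|\varphi\|^2 .
\]
Thus, uniformly in $\varphi$,
\begin{equation}
G_u(\varphi)=G_0(\varphi)+o(1)\|\varphi\|^2.\label{hom}
\end{equation}
The lowest Dirichlet eigenvalue of the second difference on $L$ bonds is $4\sin^2(\pi/2L)$. For functions vanishing at both ends, and fixed $\epsilon>0$, we conclude that eventually
\begin{align}
L\chi\ge\pi+\epsilon\ &\Longrightarrow\ G_u\ \text{takes negative values},\label{neg}\\
L\chi\le\pi-\epsilon\ &\Longrightarrow\ G_0\ge c\|\cdot\|^2\ \text{ and }\ G_u=(1+o(1))G_0 .\label{pos}
\end{align}

To prove Theorem 3(a), suppose that $\lambda\to0$, $\sigma\to\sigma_*\in I$, and that there are free calibrated chains with $L\sqrt\lambda\to\infty$. Let $\omega_*=(W')^{-1}(\sigma_*)$. By Eq.~(\ref{neg}) the chains cannot average, so $\omega_*=p/q$ is rational. Put $\eta=\omega_0-p/q$. If $|\eta|/\sqrt\lambda\to\infty$ along a subsequence, the bonds are $p/q+\eta(1+o(1))$. Each subsequence $(u_{n+kq})_k$ then winds around the circle in small, nearly equal steps, once in about $1/|\eta|$ sites. The chains would average, with $\ell$ a large multiple of $1/|\eta|$. Hence $\eta$ and $\sigma-\sigma_*$ are $O(\sqrt\lambda)$.

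Center the chains at $n=0$, and regard $\xi=u_n-np/q$ as a function of $s=n\sqrt\lambda$. After an integer shift $\xi(0)$ is bounded. By Eqs.~(\ref{force}) and (\ref{bonds}), both $\xi$ and $[W'(b_n)-\sigma_*]/\sqrt\lambda$ are uniformly Lipschitz in $s$ and locally bounded. Along a subsequence they converge on the whole line, to a $C^1$ function $\xi(s)$ and to $a\dot\xi(s)$. Averaging Eq.~(\ref{force}) over $q$ consecutive sites gives
\begin{equation}
a\ddot\xi=V_q'(\xi)\qquad\text{wherever }\xi\notin\Z/q.\label{pend}
\end{equation}
The chains are free, so by the crossing rule $u_{n+q}-p-u_n$ does not change sign. We take it to be nonnegative, the other case following by reflection. Then $\dot\xi\ge0$.

The limit cannot rest at a point of $\Z/q$. During such a rest, exactly one residue class of $n$ modulo $q$ would be near the cusps, and by monotonicity it would change sides at most once. On a subinterval the mean force would then be $V_q'(0^+)$ or $V_q'(0^-)$. Both are nonzero by Eq.~(\ref{pin}), contrary to $\ddot\xi=0$. So Eq.~(\ref{pend}) holds except at isolated times.

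Nor can $\xi$ have a finite limit as $s\to\pm\infty$. The uniform chain $np/q$ shows that $g\le W_\sigma(p/q)+\lambda V_q(0)$. Sum $e=0$ along our chains, and use this bound, Eq.~(\ref{osc}), and $W(b)\ge W(p/q)+\sigma_*(b-p/q)$. After division by $\sqrt\lambda$ we obtain
\[
\int_{s'}^{s''}[V_q(\xi)-V_q(0)]\,ds\le C+C|\xi(s'')-\xi(s')| .
\]
A finite limit would thus be a minimum of $V_q$, hence a point of $\Z/q$. But then $\ddot\xi$ would tend to a nonzero constant, which is impossible.

Therefore $\xi$ passes through all points of $\Z/q$, at successive times $s_j$. Since $a\dot\xi^2/2-V_q(\xi)$ is conserved, $\zeta=\dot\xi$ is periodic, and it is positive between the $s_j$. As a distribution it satisfies
\[
a\ddot\zeta=V_q''(\xi)\zeta+\frac Jq\sum_j\delta(s-s_j).
\]
The limit of $G_u/\sqrt\lambda$ is $\Gamma(\varphi)=\int[a\dot\varphi^2+V_q''(\xi)\varphi^2]\,ds$, which must be nonnegative for compactly supported Lipschitz $\varphi$. Integration by parts gives
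\begin{equation}
\Gamma(\zeta\psi)=a\int\zeta^2\dot\psi^2\,ds-\frac Jq\sum_j\zeta(s_j)\psi(s_j)^2 .
\end{equation}
If $\zeta(s_0)>0$, this is negative when $\psi$ is a sufficiently wide bump. If $\zeta(s_0)=0$, let $\varphi$ equal $\zeta$ on $[s_0,s_1]$ and zero elsewhere. Then $\Gamma(\varphi)=0$, so $\varphi$ minimizes $\Gamma$, solves $a\ddot\varphi=V_q''(\xi)\varphi$ weakly, and is $C^1$. Yet it has a corner at $s_0$, because $a\dot\zeta(s_0^+)=V_q'(0^+)>0$. Both cases are contradictory, and part (a) follows.

For part (b), the minimizers of $E(q,p)$ tend to the uniform chain as $\lambda\to0$. Hence $E(q,p)\ge qW(p/q)+\lambda q[V_q(0)-o(1)]$. The shifted chains $t+np/q$ give $g\le W_\sigma(p/q)+\lambda\min V_q$ for every $\sigma$. So for small $\lambda$, no calibrated chain joins $0$ to $(q,p)$ at any tension. If $p/q$ belonged to $\Omega(\sigma)$ at a transition, Theorem 1 would express $(q,p)$ as a nonnegative integer combination of two molecular sizes, and would supply such a chain. The staircase is therefore continuous at the largest $\sigma$ with $p/q\in\Omega(\sigma)$, and exceeds $p/q$ immediately to its right. It takes infinitely many values there. This tension tends to $W'(p/q)$, which completes the proof of Theorem 3.

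We next determine which molecules are stable. Define
\begin{equation}
q_c(\omega)=\pi\sqrt{\frac{W''(\omega)}{\lambda J}},\qquad\gamma(x)=\cot\frac{\pi x}2 .
\end{equation}
For sizes with $\det(v_1,v_2)=1$, let $D(v_1,v_2)=E(v_1)+E(v_2)-E(v_1+v_2)$. This is the energy needed to dissociate $v_1+v_2$ into its Farey parents.

\medskip\noindent
{\bf Theorem 4.} {\it Let $\lambda\to0$, let $\omega_*$ be irrational, and put $q_c=q_c(\omega_*)=\pi/\chi$.

(a) If $p/q\to\omega_*$, then $p/q$ is eventually a phase when $\limsup q/q_c<1$, and is eventually not a phase when $\liminf q/q_c>1$.

(b) If $\det(v_1,v_2)=1$, $p_i/q_i\to\omega_*$, and $q_i/q_c\to x_i>0$ with $x_1+x_2<1$, then}
\begin{equation}
D(v_1,v_2)=(1+o(1))\,\frac{\lambda J\chi}{16}\,\gamma(x_1)\gamma(x_2)\gamma(x_1+x_2).\label{diss}
\end{equation}

No pinning hypothesis is needed here. A neighborhood of $\omega_*$ contains only fractions with pinning denominators, so Theorem 3(a) applies near $W'(\omega_*)$. Moreover, all chains below have bonds tending to $\omega_*$, and therefore average. Given chains $u\le u'$ with no lattice point strictly between them, we put $\delta=u'-u$ and
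\[
\bar G=\int_0^1G_{u+t\delta}\,dt .
\]
Equations (\ref{hom}) and (\ref{pos}) hold for $\bar G$ too. At a site where both chains are unpinned and satisfy Eq.~(\ref{force}), subtraction shows that $\delta$ solves the Euler equation of $\bar G$.

A phase $p/q$ has a free molecule of $q$ bonds, so Eq.~(\ref{neg}) gives $q\chi\le\pi+o(1)$. Conversely, if $p/q$ is not a phase, it lies strictly between the slopes of two coexisting molecules $v_1,v_2$ with $\det(v_1,v_2)=1$. Then $L=q_1+q_2\le q$, and $L\to\infty$. Let $X^1,X^2$ be their periodic chains. These meet only at the origin, with $X^2>X^1$ for $n>0$. On $0\le n\le L$, the two ways of joining the molecules are
\[
Y^-=\max(X^1,X^2+v_1),\qquad Y^+=\min(X^2,X^1+v_2).
\]
For $0<n<L$, each chain in the maximum is below each chain in the minimum. This follows from the ordering of translates, and from the fact that $X^2+v_1$ and $X^1+v_2$ meet only at $v_1+v_2$. Thus $\delta=Y^+-Y^-$ is positive inside and vanishes at the ends. Both $Y^\pm$ lie in the strip between $X^1$ and $X^1+v_2$, so no lattice point lies strictly between them. Both are calibrated, and Eq.~(\ref{force}) gives, even at their pinned sites,
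\[
F_n(Y^+)-F_n(Y^-)\ge\lambda\delta_n\int_0^1V''(Y^-_n+t\delta_n)\,dt .
\]
Multiplying by $\delta_n$ and summing by parts yields $\bar G(\delta)\le0$. By Eq.~(\ref{pos}), $q\chi\ge L\chi\ge\pi-o(1)$. This proves (a).

For (b), the sizes $v_1$, $v_2$ and $v=v_1+v_2=(q,p)$ all belong to phases by (a). Every minimizer for one of these sizes is calibrated inside the corresponding step, and hence is a single molecule. Let $X$ be the periodic chain of size $v$, and let $X^+=X+v_2$. By Eq.~(\ref{exch}) and the minimality of $X$ and $X^+$, a minimizer with ends in the closed strip between them can be truncated to lie in that strip. We thus obtain a chain $Y$ in the strip, made of a molecule $v_2$ followed by a molecule $v_1$, with $H(Y)-H(X)=D$ on $[0,q]$.

The difference $\delta=Y-X$ vanishes at $0$ and $q$, and equals $r_+=p_2-X_{q_2}>0$ at $q_2$. It solves the Euler equation of $\bar G$ at all other sites, so by Eq.~(\ref{pos}) it minimizes $\bar G$ with these three values prescribed. Since $X$ is stationary, Taylor's formula gives $D=\int_0^1(1-t)G_{X+t\delta}(\delta)\,dt$. By Eq.~(\ref{pos}) again, $D$ is asymptotic to half the constrained minimum of $G_0$. That minimum is attained by two sine arcs, and we get
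\begin{equation}
D=(1+o(1))\,\frac{a\chi}2\,(\cot\pi x_1+\cot\pi x_2)\,r_+^2 .\label{Dr}
\end{equation}
Joining the molecules in the opposite order, in the strip below $X$, gives the same formula with $r_-=X_{q_1}-p_1>0$. Therefore $r_-/r_+\to1$.

It remains to find $r_+$. The gap $d=X^+-X$ satisfies
\[
d_0=d_q=r_-,\qquad d_{q_2}=r_+,\qquad\sum_{n=0}^{q-1}d_n=1 .
\]
On each of $[0,q_2]$ and $[q_2,q]$ both chains are free, so $d$ minimizes their form $\bar G$ with its end values fixed. Let $d^0$ minimize $G_0$ with the same end values. Equations (\ref{hom}) and (\ref{pos}) give
\[
c\|d-d^0\|^2\le G_0(d-d^0)=G_0(d)-G_0(d^0)\le o(1)\,(\|d\|^2+\|d^0\|^2).
\]
Since $\|d^0\|=O(r_+\sqrt\chi)$, the Cauchy-Schwarz inequality gives $\sum|d_n-d_n^0|=o(r_+/\chi)$. Each piece of $d^0$ is a sinusoid of wave number $\chi(1+o(1))$ with asymptotically equal end values. Summing both pieces, we find
\[
1=\frac{2r_+}\chi\left(\tan\frac{\pi x_1}2+\tan\frac{\pi x_2}2+o(1)\right).
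\]
Substitution in Eq.~(\ref{Dr}), with $a\chi^2=\lambda J$, gives Eq.~(\ref{diss}).

In summary, near any irrational winding number a weakly coupled chain selects the Farey fractions of order $q_c(\omega)(1+o(1))$. The phase $p/q$ is lost at $\lambda\simeq\pi^2W''(\omega)/(Jq^2)$, and Eq.~(\ref{diss}) reproduces, to leading order, the dissociation energy found for the parabola in Ref.~\cite{klt}.

We now return to the tensile force and describe the phase diagram. On the Farey triangle $T=\{(x,y):0<x,y\le1,\ x+y>1\}$ put
\begin{equation}
\Phi(x,y)=\frac{\pi y}{16}\,\gamma(y)\Big\{\kappa+\gamma(y)\big[\gamma(x)+\gamma(\kappa y-x)\big]\Big\},\qquad
\kappa=\left\lfloor\frac{1+x}y\right\rfloor .\label{Phi}
\end{equation}

\medskip\noindent
{\bf Theorem 5.} {\it Under the hypothesis of Theorem 3(a), let $w_1,\dots,w_{\cal N}$ be the widths of the steps meeting $I$. For every bounded continuous function $f$,
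\begin{equation}
\lim_{\lambda\to0}\ \lambda J\sum_{i=1}^{\cal N}f\!\left(\frac{w_i}{\lambda J}\right)=6|I|\iint_Tf(\Phi(x,y))\,dx\,dy .\label{law}
\end{equation}
In particular, ${\cal N}\sim3|I|/(\lambda J)$.}
\medskip

Let $v=(q,p)$ have left and right Farey parents $v_L,v_R$. Suppose that
\[
\big(p/q,\ q/q_c(p/q),\ q_L/q\big)\to(\omega_*,y,\theta),
\]
with $\omega_*$ irrational and $0<y,\theta<1$. Let $x=y(\theta+k)$ and $x'=y(1-\theta+l)$, where the integers $k,l\ge0$ are chosen so that $x,x'\in(1-y,1]$. We exclude the null set on which $x$ or $x'$ equals 1. Then $k+l+1=\kappa$ and $x'=\kappa y-x$.

By Theorem 4(a), $v$, $v_L+kv$ and $v_R+lv$ are eventually phases. Any fraction strictly between $p/q$ and one of the other two has denominator at least $(y+\min(x,x')-o(1))q_c$, and so is not a phase. These three phases are therefore consecutive. Equating enthalpies at the two ends of the middle step gives its width:
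\begin{align}
\frac wq&=E(v_L+kv)+E(v_R+lv)-\kappa E(v)\nonumber\\
&=D(v_L,v_R)-\sum_{i=0}^{k-1}D(v_L+iv,v)-\sum_{j=0}^{l-1}D(v,v_R+jv).\label{tele}
\end{align}
Equation (\ref{diss}) applies to every term. The addition formula for the cotangent gives
\begin{align*}
\gamma(s)\gamma(y-s)\gamma(y)&=\gamma(y)+\gamma(y)^2[\gamma(s)+\gamma(y-s)],\\
\gamma(s)\gamma(y)\gamma(s+y)&=-\gamma(y)+\gamma(y)^2[\gamma(s)-\gamma(s+y)].
\end{align*}
The sums in Eq.~(\ref{tele}) telescope. Since $q\chi\to\pi y$, we obtain $w/(\lambda J)\to\Phi(x,y)$~\cite{kappa}.

The last ingredient is arithmetic. In any fixed interval, the Farey fractions of order $N$ have asymptotic density $3N^2/\pi^2$ per unit length. The denominators $q',q$ of consecutive ones, divided by $N$, become uniformly distributed in $T$ (Theorem 1.3 of Ref.~\cite{ac}; see also Ref.~\cite{bcz}). Now $q'\equiv q_L\pmod q$, and $q'$ ranges over $(N-q,N]$. So $q_L/q$ becomes uniformly distributed, independently of $p/q$ and $q/N$.

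Take $N=\lceil M\lambda^{-1/2}\rceil$, with $M$ so large that $N$ exceeds $2q_c$ and the denominator of every phase near $K$. Give weight $\lambda J$ to each fraction of order $N$ in a slight enlargement of $K$. In the variables $(\omega,y,\theta)=(p/q,q/q_c,q_L/q)$, these measures converge weakly to
\[
6\,W''(\omega)\,y\,d\omega\,dy\,d\theta
\]
on a bounded region containing $K\times[0,1]^2$. Assign to each fraction the value $f(w/\lambda J)$ if it is a phase whose step meets $I$, and zero otherwise. These values are uniformly bounded. Along every sequence approaching a point outside a null set, they tend to $f(\Phi)$ if $\omega\in K$ and $y<1$, and to zero otherwise. Their integrals therefore converge, by the extended continuous mapping theorem~\cite{bill}. Finally $y\,dy\,d\theta=dx\,dy$ and $\int_KW''\,d\omega=|I|$. This proves Eq.~(\ref{law}), and $f=1$ gives the count.

As a check, the symmetry $x\leftrightarrow x'$ reduces $\iint_T\Phi$ to
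\[
\frac14\int_0^{\pi/2}\left[\left(\frac{2t}\pi-\frac{2t^2}{\pi^2}\right)\cot t-\frac{4t}{\pi^2}\cot^2t\,\ln\cos t\right]dt=\frac16 .
\]
The limit law thus has mean $1/3$, in agreement with $3/(\lambda J)$ steps filling a unit interval. For any $V$, the tensions $W'(p/q)$ with $q$ not pinning form a discrete set, and Eq.~(\ref{law}) holds on every compact interval avoiding it.

For an example, take $V(u)=|\sin\pi u|+B\sin^2\pi u$, so that $J=2\pi$. At $B=0$ the staircase is finite at every coupling. For any $B$ the second term averages to a constant when $q\ge2$, so only $q=1$ can fail to be pinning. If $B>-1$, there are asymptotically $3/(2\pi\lambda)$ phases per unit tension, whatever $B$ and $W$ may be. This includes the usual sinusoidal potential with a relatively small cusp added at its minima. If $B<-1$, the staircase at weak coupling takes infinitely many values near each integer winding number.

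In conclusion, the Farey structure of the solvable parabolic model comes from the cusp, and at weak coupling the strength of the cusp alone fixes the density of phases and the distribution of their widths. Two questions remain open. Theorem 3 does not decide the borderline case in which $\min V_q=V_q(0)$ but Eq.~(\ref{pin}) fails. Theorem 4 locates the loss of a phase to leading order, but does not show that it occurs at a single value of $\lambda$.

\begin{thebibliography}{99}
\bibitem{aubry} S. Aubry and P. Y. Le Daeron, Physica D {\bf 8}, 381 (1983).
\bibitem{mather} J. N. Mather, Bol. Soc. Bras. Mat. {\bf 21}, 59 (1990).
\bibitem{shixue} T. Shi and J. Xue, ``On Aubry's completeness conjecture,'' arXiv:2605.00305.
\bibitem{villain} J. Villain and M. B. Gordon, J. Phys. C {\bf 13}, 3117 (1980).
\bibitem{klt} H.-C. Kao, S.-C. Lee, and W.-J. Tzeng, ``Farey Tree and the Frenkel-Kontorova Model,'' arXiv:solv-int/9604001; Phys. Rev. E {\bf 55}, 2628 (1997).
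\bibitem{klt2} H.-C. Kao, S.-C. Lee, and W.-J. Tzeng, Physica D {\bf 107}, 30 (1997).
\bibitem{mont} P. Montealegre, ``On the stable norm of slit tori and the Farey sequence,'' arXiv:2310.05570.
\bibitem{tranyu} H. V. Tran and Y. Yu, ``Differentiability of effective fronts in the continuous setting in two dimensions,'' arXiv:2203.13807.
\bibitem{cg} W. Chou and R. B. Griffiths, Phys. Rev. B {\bf 34}, 6219 (1986).
\bibitem{mp} R. S. MacKay and I. C. Percival, Commun. Math. Phys. {\bf 98}, 469 (1985).
\bibitem{cd} W. Chou and R. J. Duffin, Adv. Appl. Math. {\bf 8}, 486 (1987); see also N. Baca\"er, Math. Model. Numer. Anal. {\bf 35}, 1185 (2001). The existence theorem requires only a continuous periodic kernel, here $\min_{k\in\Z}W_\sigma(t'-t+k)+\lambda V(t)$.
\bibitem{reduced} All fractions are in lowest terms, with positive denominator.
\bibitem{kappa} For $\kappa=1$, Eq.~(\ref{tele}) reduces to the three-cotangent product of Ref.~\cite{klt}. The preprint of Ref.~\cite{klt} gives the same product for $\kappa>1$, where it misses a factor $\kappa$ already at $\lambda=0$. The convexity argument there uses only its sign.
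\bibitem{ac} J. S. Athreya and Y. Cheung, Int. Math. Res. Not. {\bf 2014}, 2643 (2014); arXiv:1206.6597.
\bibitem{bcz} F. P. Boca, C. Cobeli, and A. Zaharescu, J. Reine Angew. Math. {\bf 535}, 207 (2001).
\bibitem{bill} P. Billingsley, {\it Convergence of Probability Measures} (Wiley, New York, 1968), Theorem 5.5.
\end{thebibliography}
\end{document}
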